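# Score estimation for log-concave densities in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rates for estimating the score $\nabla\log f$ of a log-concave density on $\mathbb R^d$, for every $d$. For bounded scores, with no smoothness assumption, the rate is $n^{-2/(d+5)}$. For $(\beta-1)$-Hölder scores it is $n^{-2\beta/((d+3)\beta+2)}$. For unbounded scores with tail parameter $\gamma$ it is $n^{-\min\{2\gamma/(d+1),\,2/(d+5)\}}$. The bounds match up to constants, except for one logarithm at the critical value of $\gamma$. Previously these rates were known for $d=1$, up to logarithmic factors. A single estimator without tuning parameters attains them all. It is also optimal, up to a constant depending only on $d$, for each individual log-concave density, point, direction and sample size.

## 1. Introduction

Let $\mathcal F$ be the set of upper semicontinuous log-concave densities on $\mathbb R^d$. For $f\in\mathcal F$, write $P$ for its law, $\phi=\log f$ and $\Omega=\operatorname{int}\{f>0\}$. The *score* $\psi$ is a measurable choice of supergradient of $\phi$ on $\Omega$, and $\psi_\theta=\langle\psi,\theta\rangle$. Given $n$ independent observations from $f$, the minimax risk over $\mathcal G\subset\mathcal F$ is
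$$\mathcal M_n(\mathcal G)=\inf_{\tilde\psi}\sup_{f\in\mathcal G}\ \mathbb E\int|\tilde\psi-\psi|^2f .$$

We consider two classes of continuous $f\in\mathcal F$ with Fisher information $\int|\psi|^2f\le r$, where $r\in(0,\infty]$.

* $\mathcal H(\beta,L,r)$, for $\beta\in[1,2]$: $f>0$ everywhere and $|\psi(x)-\psi(y)|\le L|x-y|^{\beta-1}$ for $x\neq y$.
* $\mathcal J(\gamma,L,r)$, for $\gamma\in(0,1]$: $P(|\psi|>Ls^{-(1-\gamma)/2})\le s$ for all $s\in(0,1)$.

### Previous results

For $d=1$ these are the classes of Lewis, Feng, Reeve, Xu and Samworth [1], up to a factor $\sqrt2$ in $L$ for the second class. They showed that a Fisher information bound alone gives no uniform consistency. They then obtained the rates $n^{-\beta/(2\beta+1)}$ and $n^{-(\gamma\wedge1/3)}$, with the dependence on $L$ and $r$, up to logarithmic factors. Their estimator and analysis rely on the ordering of the line and on the quantile transform.

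In higher dimensions, the available rates rest on smoothness [2, 3, 4]. For sub-Gaussian densities with $(\beta-1)$-Hölder score, Wibisono, Wu and Yang [2] obtain $n^{-2(\beta-1)/(2\beta+d)}$ up to logarithms, with a matching lower bound at $\beta=2$. This gives no rate at $\beta=1$. Multivariate log-concave *density* estimation is well understood [5, 6], but I know of no corresponding theory for the score when $d\ge2$.

### New results

Throughout, $c,C>0$ and the constants in $\asymp$ depend only on $d$, and also on $\gamma$ in bounds for $\mathcal J$. All upper bounds are attained by the same estimator $\hat\psi$, defined below.

**Theorem 1 (minimax rates).** Let $d,n\ge1$ and $L,r>0$.

(a) Put $\bar r=r\wedge L^{2/\beta}$ and $N=n(\bar r/L^{2/\beta})^{(d+1)/2}$. Then
$$\mathcal M_n(\mathcal H(\beta,L,r))\asymp \bar r\,(1+N)^{-a},\qquad a=\frac{2\beta}{(d+3)\beta+2}.$$

(b) Put $\bar r=r\wedge L^2$ and $N=n(\bar r/L^2)^{(d+1)/(2\gamma)}$. Then
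$$\mathcal M_n(\mathcal J(\gamma,L,r))\asymp \bar r\,(1+N)^{-\min\left\{\frac{2\gamma}{d+1},\,\frac2{d+5}\right\}},$$
except that for $\gamma=(d+1)/(d+5)$ the upper bound has an extra factor $\log(2+N)$.

When $r=\infty$ we have $N=n$. The exponent $a$ exceeds that of [2] for every $\beta<2$. Under log-concavity, passing from Lipschitz scores to merely bounded ones costs only one dimension: the rate goes from $n^{-2/(d+4)}$ to $n^{-2/(d+5)}$. For $d=1$, the theorem closes the logarithmic gaps in the risk bounds of [1], except at $\gamma=1/3$.

Part (b) comes from an inequality that involves no class. Let $D(x)$ be the *half-space depth*, the infimum of $P(H)$ over closed half-spaces $H$ containing $x$.

**Theorem 2.** For every continuous $f\in\mathcal F$, every $\theta\in\mathbb R^d$ and every $n$,
$$\mathbb E\int\langle\hat\psi-\psi,\theta\rangle^2f\ \le\ C\int\frac{\psi_\theta^2\,f}{(1+nD)^{2/(d+5)}}.$$

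Both theorems rest on a pointwise result. For $x\in\Omega$ and $t\in(0,1]$, define the symmetric convex bodies
$$K(x)=\{v:\phi(x\pm v)\ge\phi(x)-1\},$$
$$K_t(x)=\Big\{v\in K(x):\ \phi(x)-\tfrac12\big(\phi(x+v)+\phi(x-v)\big)\le t\Big\}.$$
Write $|M|$ for the volume of a convex body $M$ and $\|\cdot\|_M$ for its gauge. Put
$$t_n(x)=\sup\{t\in(0,1]:\ nf(x)\,t^2\,|K_t(x)|\le1\},\qquad e_n(x,\theta)=t_n(x)\,\|\theta\|_{K_{t_n(x)}(x)}.$$
Let $R_f(\tilde\psi)=\mathbb E_f\langle\tilde\psi(x)-\psi(x),\theta\rangle^2$.

**Theorem 3 (optimality at each instance).** Let $f\in\mathcal F$, $x\in\Omega$, $\theta\in\mathbb R^d$ and $n\ge1$.

(a) $R_f(\hat\psi)\le C\,e_n(x,\theta)^2$.

(b) Suppose $f$ is differentiable at $x$. There is $g\in\mathcal F$, positive and differentiable at $x$, with $\int(\sqrt f-\sqrt g)^2\le1/(4n)$ and
$$c\,e_n(x,\theta)^2\le\inf_{\tilde\psi}\max\{R_f(\tilde\psi),R_g(\tilde\psi)\}\le\max\{R_f(\hat\psi),R_g(\hat\psi)\}\le C\,e_n(x,\theta)^2 .$$

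Thus an estimator that is told the density is $f$ or $g$ gains only a constant factor over $\hat\psi$. For example, $e_n^2$ has order $n^{-2/(d+4)}$ where $\phi$ is smooth with negative definite Hessian, and order $1/n$ where $\phi$ is locally affine.

### The estimator

Let $Q=[-1,1]^d$. The *cells* are:

* $Q$ and $Q/2$;
* the half-cubes $Q_i^\pm=\{z\in Q:\pm z_i\ge0\}$;
* the *corner cells* $\{z:1\le\sigma_iz_i\le2\text{ for all }i\}$, for $\sigma\in\{\pm1\}^d$.

Fix $x$. For an invertible matrix $A$, a measure $\mu$ and a cell $S$, put $\mu[S]=\mu(x+AS)/|S|$. Call $A$ *$\varepsilon$-balanced* for $\mu$ if $\mu[Q]>0$ and $|\log(\mu[S]/\mu[Q])|\le\varepsilon$ for every cell. For such $A$, define a slope statistic and a curvature statistic:
$$b_i(\mu,A)=\log\frac{\mu[Q_i^+]}{\mu[Q_i^-]},\qquad T(\mu,A)=\log\frac{\mu[Q/2]}{\mu[Q]}-\frac12\sum_{i=1}^d\log\frac{\mu[Q_i^+]\,\mu[Q_i^-]}{\mu[Q]^2}.$$

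Let $\hat\nu$ be the counting measure of the sample and $\nu=nP$. Set $\varepsilon=1/(40d(d+1))$ and $k=4d+10$. Call $A$ *admissible* if it is $\varepsilon$-balanced for $\hat\nu$ and each set $x+AS$ contains at least $k$ observations. Let $\hat A$ minimise
$$|T(\hat\nu,A)|+\hat\nu(x+AQ)^{-1/2}\tag{1}$$
over admissible $A$, and define
$$\hat\psi(x)=\hat A^{-\top}b(\hat\nu,\hat A).$$
If no matrix is admissible, put $\hat\psi(x)=0$.

The counts depend only on the signs of $7nd$ affine functions of $A^{-1}$. Hence the minimum is attained, and semialgebraic choice gives a minimiser that is jointly measurable in $x$ and the data. The proofs apply to any such choice. The set of minimisers is affine equivariant, so we may change affine coordinates freely.

The estimator is designed for theory. Its constants grow quickly with $d$, and $\hat\psi$ need not be a gradient field. We study expected loss, not the quantiles of the loss that [1] also treats.

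### Sources of ideas and quoted results

Multiscale methods under shape constraints appear in [1, 7, 8]. The two-point notion of optimality follows Cai and Low [9]. The bodies $K_t(x)$ are functional versions of Macbeath regions, and Lemmas 4–6 adapt classical facts about such regions [10]. Cap coverings for log-concave measures are studied in [11]. Lemma 10 is related to the volume-sensitive bounds of [12], and its proof uses the log-Laplace transform as in Klartag [13].

Besides textbook results, we use two facts.

**(E1)** For a convex body $M$ and $v>0$, the points of $M$ that lie in a half-space $H$ with $|H\cap M|\le v$ have total volume at most $C|M|(v/|M|)^{2/(d+1)}$. This is the wet-part bound, from [10] and Groemer's theorem [14].

**(E2)** Let $U$ be a Borel set, $w>0$ and $\lambda\ge\log(2+\nu(U)/w)$. With probability at least $1-e^{-\lambda}$, every parallelotope $S$ with $\nu(S\cap U)<w$ satisfies
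$$|\hat\nu(S\cap U)-\nu(S\cap U)|\le C(\sqrt{w\lambda}+\lambda).$$
This is the maximal inequality for VC classes [15, Corollary 5.1], with envelope $1_U$, followed by Talagrand's inequality [16].

## 2. Convex geometry

Let $B$ be the Euclidean unit ball and put $V(x)=f(x)|K(x)|$. We have $K_1=K$, and by convexity
$$K_t\subset K_{\lambda t}\subset\lambda K_t\qquad(1\le\lambda\le1/t).\tag2$$
So $t\|\theta\|_{K_t}$ is nondecreasing in $t$, and $|K_t|$ is continuous. It follows that $nf(x)t_n^2|K_{t_n}|\le1$, with equality if $t_n<1$. Concavity also gives
$$|\langle\psi(x),v\rangle|\le\|v\|_{K(x)},\qquad \phi(x+v)\le\phi(x)+\|v\|_{K(x)}\tag3$$
for all $v$, and $\phi(x+v)\ge\phi(x)-\|v\|_{K(x)}$ for $v\in K(x)$.

We use three elementary facts.

**(F1)** If $u$ is convex, $u(0)=0$ and $p$ is the gauge of $\{u\le1\}$, then $u\ge p$ wherever $p>1$.

**(F2)** For every linear form $\ell$, some corner cell lies in $\{\ell\ge\max_Q\ell\}$. To see this, choose $\sigma$ to match the signs of the coefficients of $\ell$.

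**(F3)** If $W\subset M$ are symmetric convex bodies, then $M\subset d(|M|/|W|)\,W$. Indeed, for a unit vector $e$, let $\sigma$ be the area of $M\cap e^\perp$. This is the largest of the parallel sections. So the support functions satisfy $|W|\le2\sigma h_W(e)$ and $|M|\ge2\sigma h_M(e)/d$.

**Lemma 4.** If $y\in\Omega\cap(x+K(x))$, then $|\phi(y)-\phi(x)|\le1$ and $K(y)\subset3K(x)$. If $y\in x+\frac12K(x)$, then also $K(x)\subset3K(y)$.

*Proof.* The first claim follows from (3). For $v\in K(y)$,
$$\phi(x\pm v/2)\ge\tfrac12\phi(y\pm v)+\tfrac12\phi(2x-y)\ge\phi(x)-\tfrac32,$$
so $v/3\in K(x)$. If $y-x$ and $v$ both lie in $\frac12K(x)$, then $\phi(y\pm v)\ge\phi(x)-1\ge\phi(y)-\frac32$. So $2v/3\in K(y)$. ∎

**Lemma 5.** Let $M$ be a convex body with $0$ in its interior. There are linear coordinates $y=y(z)$ such that $\max_iy_i\le\|z\|_M\le\|y\|_1$.

*Proof.* Choose $v_1,\dots,v_d$ in the polar body $M^\circ$ with maximal absolute determinant, and put $y_i=\langle v_i,z\rangle$. By Cramer's rule, each element of $M^\circ$ equals $\sum c_iv_i$ with $|c_i|\le1$. Now use $\|z\|_M=\max_{\xi\in M^\circ}\langle\xi,z\rangle$. ∎

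**Lemma 6.** We have $D\le CV$ on $\Omega$, and $P(D\le q)\le Cq^{2/(d+1)}$ for all $q>0$.

*Proof.* Put $u(z)=\phi(x)-\phi(x+z)$. Apply Lemma 5 to $\{u\le1\}$, whose gauge we call $p$. Then $\{\|y\|_1\le1\}\subset K(x)$, so $u\ge-\|y\|_1$ by (3). On the half-space $H=\{\sum y_i\ge0\}$ we have $\|y\|_1\le2dp$. Together with (F1), this gives $u\ge c\|y\|_1-C$ on $H$. Hence
$$P(x+H)\le Cf(x)\,|\{z:\|y\|_1\le1\}|\le CV(x).$$

For $d=1$, clearly $P(D\le q)\le2q$. For $d\ge2$, dilate so that $\max f=1$, and put $M_j=\{\phi\ge-j\}$ for $j\ge1$. Then $|M_1|\le e$, and $|M_j|\le ej^d$ by concavity. If $x\in M_j$ and $D(x)\le q$, then $x$ lies in a cap of $M_j$ of volume at most $2qe^j$. Apply (E1) with the first $j$ for which $x\in M_j$:
$$P(D\le q)\le C\sum_{j\ge1}e^{-j}j^d\,(qe^j)^{2/(d+1)}\le Cq^{2/(d+1)}.\qquad∎$$

## 3. Proof of Theorem 3(a)

Translate so that $x=0$. Write $K$, $K_t$ and $\psi$ for their values at $0$, and put $m=nV(0)$. We call $AQ$ a *window*. The first lemma shows that $T$ measures the bias of a window.

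**Lemma 7.** Suppose $A$ is $2\varepsilon$-balanced for $\nu$. Let $\bar\delta$ be the average over $Q$ of
$$\delta(z)=\phi(0)+\langle\psi,Az\rangle-\phi(Az)\ge0.$$
Then $AQ\subset K$, and for every $t\in(0,1]$,
$$\bar\delta/4\le T(\nu,A)\le2\bar\delta,\qquad\|b(\nu,A)-A^\top\psi\|_\infty\le3\bar\delta,\qquad AQ\subset C(1+\bar\delta/t)K_t .$$

*Proof.* The number $\nu[S]$ is the average over $S$ of $g(z)=n|\det A|f(Az)$. Each corner cell therefore contains a point where $g\ge e^{-2\varepsilon}\nu[Q]$. By (F2), the convex hull of these points contains $Q$.

So the concave function $\log(g/\nu[Q])+2\varepsilon$ is nonnegative on $Q$. By Jensen's inequality its average is at most $2\varepsilon$. By comparison with a cone, its maximum is at most $\omega:=2(d+1)\varepsilon=1/(20d)$. Thus $|\log(g/g(0))|\le\omega$ on $Q$, and $AQ\subset K$.

Put $\eta=A^\top\psi$ and $g_s=g(0)e^{\langle\eta,z\rangle-s\delta}$ for $0\le s\le1$, so that $g_1=g$. On $Q$ we have $\langle\eta,z\rangle\ge\log(g(z)/g(0))\ge-\omega$. By symmetry $|\langle\eta,z\rangle|\le\omega$, and hence $|\log(g_s/g(0))|\le\omega$.

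For a cell $S\subset Q$, let $\bar\delta_S$ and $\nu_0[S]$ be the averages of $\delta$ and $g_0$ over $S$. Integrating $\frac d{ds}\log\int_Sg_s=-\int_S\delta g_s/\int_Sg_s$ gives
$$\log\nu[S]=\log\nu_0[S]-(1+\vartheta_S)\bar\delta_S,\qquad|\vartheta_S|\le e^{2\omega}-1\le\frac1{8d}.$$
The function $g_0$ is a product of exponentials, and direct integration gives $T=0$ and $b=\eta$ for it. Since $\bar\delta_{Q_i^+}+\bar\delta_{Q_i^-}=2\bar\delta$, the bound on $b$ follows.

As $\delta$ is convex with $\delta(0)=0$, we have $0\le\bar\delta_{Q/2}\le\bar\delta/2$. Therefore
$$\big|T(\nu,A)-(\bar\delta-\bar\delta_{Q/2})\big|\le\frac1{8d}\Big(\frac12+(d-1)+d\Big)\bar\delta\le\frac{\bar\delta}4,$$
which gives the bounds on $T$.

Finally, for $z\in Q/2$, Jensen's inequality on $z+Q/2$ gives $\delta(z)\le2^d\bar\delta$. The last inclusion follows by convexity. ∎

Next we control the worst admissible window.

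**Lemma 8.** (i) For $R\ge1$, with probability at least $1-Cme^{-R/2}$, every admissible window lies in $RK$.

(ii) $\mathbb E\sup_{v\in K}\langle\hat\psi(0),v\rangle^4\le C(1+m)^k$.

*Proof.* (i) Let $p$ be the gauge of $\{\phi\ge\phi(0)-1\}$, so that $\|z\|_K=\max\{p(z),p(-z)\}$. Suppose an admissible window $W$ has $R':=\max_Wp=\max_W\|\cdot\|_K>R$. Choose a linear form $\ell\le p$ with $\max_W\ell=R'$. By (F2), a corner cell of $W$ lies in $\{p\ge R'\}\cap2R'K$.

Hence the fixed set $\{z:p(z)>R,\ p(z)\ge\|z\|_K/2\}$ contains an observation. By (F1), its $\nu$-measure is at most
$$nf(0)\,e^{-R/2}\int e^{-\|z\|_K/4}\,dz=Cme^{-R/2}.$$

(ii) By John's theorem we may assume $B\subset K\subset\sqrt dB$, so $nf(0)\le Cm$. Let $y\ge1$ and $R=y^{1/(2d)}$. Fix a $(Ry)^{-1}$-net of the unit sphere with at most $Cy^{2d}$ points.

Suppose an admissible window satisfies $W\subset RK$ and $K\not\subset yW$. Then $h_W(e)\le\sqrt d/y$ for some unit vector $e$. Let $e'$ be the nearest point of the net. By (F2), a corner cell of $W$ lies in
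$$\{z:\ |\langle e',z\rangle|\le4\sqrt d/y,\ \ |z|\le2\sqrt dR,\ \ \langle\psi,z\rangle\le0\}.$$
On this set $f\le f(0)$, so its $\nu$-measure is at most $Cmy^{-1/2}$. It contains $k$ observations with probability at most $(Cmy^{-1/2})^k$.

Since $\|b(\hat\nu,\hat A)\|_1\le2d\varepsilon\le1$, we have $|\langle\hat\psi(0),v\rangle|\le\|v\|_{\hat AQ}$. Using (i) and $k=4d+10$,
$$\mathbb P\Big(\sup_{v\in K}|\langle\hat\psi(0),v\rangle|>y\Big)\le Cme^{-R/2}+Cm^ky^{2d-k/2}\le C(1+m)^ky^{-5}.$$
Integrating this tail proves (ii). ∎

**Lemma 9.** Let $U$ be Borel, $w>0$, $s\ge1$ and $\lambda=s+\log(2+\nu(U)/w)$. Suppose $\lambda\le cw$ for a sufficiently small $c$. With probability at least $1-Ce^{-s}$, every parallelotope $S\subset U$ with $\max\{\hat\nu(S),\nu(S)\}\ge w$ satisfies
$$|\log(\hat\nu(S)/\nu(S))|\le C\sqrt{\lambda/w}.$$

*Proof.* Apply (E2) at the levels $2^jw$, for $0\le j\le\lceil\log_2(2+\nu(U)/w)\rceil$. The failure probabilities sum to at most $Ce^{-s}$. Outside these failures, each such $S$ satisfies
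$$|\hat\nu(S)-\nu(S)|\le C\sqrt{\lambda\max\{\nu(S),w\}}\le C\sqrt{\lambda/w}\,\max\{\hat\nu(S),\nu(S)\}.\qquad∎$$

We call $|\log(\hat\nu(S)/\nu(S))|$ the *log-error* of $S$. Now let $t=t_n(0)$ and
$$\Xi=t^{-1}\sup_{v\in K_t}\langle\hat\psi(0)-\psi,v\rangle .$$
It suffices to prove $\mathbb E\Xi^2\le C$. By (2), $m\le t^{-d-2}$. So Lemma 8(ii) and (3) give
$$\mathbb E\Xi^4\le Ct^{-C}.\tag4$$
This settles the case where $t$ exceeds a small constant $t_0(d)$. Assume from now on that $t\le t_0$, so that $nf(0)|K_t|=t^{-2}$. We claim that
$$\mathbb P(\Xi>C_1s^{d+1})\le Ce^{-s}\qquad(1\le s\le t^{-1/2}).\tag5$$
Each of the following three steps discards an event of probability at most $Ce^{-s}$.

**Step 1: a good window exists.** By John's theorem, choose $A_*$ with $2A_*Q\subset(\varepsilon/4)K_t$ and $|A_*Q|\ge c|K_t|$. It is $(\varepsilon/2)$-balanced for $\nu$, and its cells have $\nu$-measure at least $ct^{-2}$. It has $\bar\delta\le t$, so $0\le T(\nu,A_*)\le2t$.

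Apply Lemma 9 with $U=K_t$ and $w=ct^{-2}$. The log-errors of these cells are at most $Ct\sqrt s$. Thus $A_*$ is admissible, and its criterion (1) is at most $Ct\sqrt s$.

It follows that $\hat A$ exists, that $|T(\hat\nu,\hat A)|\le Ct\sqrt s$, and that each cell of $\hat W=\hat AQ$ contains at least
$$w:=c/(st^2)$$
observations.

**Step 2: the selected window is balanced for $\nu$.** Put $R=2s+2\log(1+m)\le Ct^{-1/2}$. Lemma 8(i) gives $\hat W\subset RK$, so its cells lie in $U=2RK$. By (3), $\nu(U)\le m(2R)^de^{2R}$.

Lemma 9 therefore applies with $\lambda\le Ct^{-1/2}$ and $\lambda/w\le Ct$. The log-errors are at most $C\sqrt t\le\varepsilon/2$. Hence $\hat A$ is $2\varepsilon$-balanced for $\nu$, and Lemma 7 applies to it. In particular, $\hat W\subset K$.

**Step 3: localisation.** For each $0\le j\le\lceil\log_2(1/t)\rceil$, apply Lemma 9 to $U_j=2(K\cap2^jK_t)$, with $s+j$ in place of $s$. By (3), $\nu(U_j)/w\le Cs2^{dj}$. So the log-errors in $U_j$ are at most $Ct(s+j)$, and the failure probabilities sum to at most $Ce^{-s}$.

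Let $j\geq 0$ be the least index with $\hat W\subset2^jK_t$. By (2) it lies in the range above, and the cells of $\hat W$ lie in $U_j$. Lemma 7 gives
$$\bar\delta\le4T(\nu,\hat A)\le Ct(s+j),\qquad \hat W\subset C(s+j)K_t.$$
Minimality of $j$ forces $2^j\le C(s+j)$, so $j\le Cs$. Consequently,
$$\hat W\subset CsK_t,\qquad\|b(\hat\nu,\hat A)-\hat A^\top\psi\|_\infty\le Cst .$$

Also $e\,nf(0)|\hat W|\ge\nu(\hat W)\ge w/2$, so $|\hat W|\ge c|K_t|/s$. Applying (F3) to $\hat W\subset CsK_t$ yields $K_t\subset Cs^d\hat W$. Since
$$\langle\hat\psi(0)-\psi,v\rangle=\langle b(\hat\nu,\hat A)-\hat A^\top\psi,\ \hat A^{-1}v\rangle,$$
we obtain $\Xi\le Cs^{d+1}$. This proves (5).

To finish, put $y_0=C_1t^{-(d+1)/2}$. By (5), $\mathbb E\min\{\Xi,y_0\}^2\le C$. By (4), (5) and Cauchy–Schwarz,
$$\mathbb E[\Xi^2;\,\Xi>y_0]\le Ct^{-C}\exp(-t^{-1/2}/2)\le C.\qquad∎$$

## 4. Proof of Theorem 3(b)

Again let $x=0$ and $t=t_n(0)$. Put $u=\phi(0)-\phi$ and $\delta(z)=u(z)+\langle\psi(0),z\rangle\ge0$. Let $M=\{u\le1,\ \delta\le t\}$, with gauge $p$. Then
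$$M\cap(-M)\subset K_t\subset2M.$$
In the coordinates of Lemma 5 for $M$, it follows that $\|z\|_{K_t}\le\|y\|_1$.

**The perturbation.** Choose $\ell=\sum c_iy_i$, with $c_i\in\{\frac1{4d},\frac1{2d}\}$, such that
$$|\ell(\theta)|\ge\|y(\theta)\|_1/(8d)\ge\|\theta\|_{K_t}/(8d).$$
This is possible because the largest and smallest available values of $\ell(\theta)$ differ by $\|y(\theta)\|_1/(4d)$. Note that $\ell\le p/2$.

For a small constant $c_0\le1/2$, define
$$q=(t+t\ell-\delta)_+,\qquad g\propto fe^{-c_0q}.$$
Up to an affine function, $-\log g$ equals $(1-c_0)\delta+c_0\max\{\delta,t+t\ell\}$. Hence $g\in\mathcal F$. Its score at $0$ is $\psi(0)-c_0t\nabla\ell$. The two scores therefore differ by at least $c\,e_n(0,\theta)$ in direction $\theta$.

**The lower bound.** On $\{q>0\}$ we have $\ell>-1$, which implies $\|y\|_1\le4d+3dp$. We also have $\delta/t<1+p/2$ there.

* If $p>2$, then $\delta/t<p$. So (F1), applied to $\max\{u,\delta/t\}$, gives $u\ge p$.
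* If $p\le2$, then (3) gives $u\ge-\|y\|_1\ge-10d$.

Thus $u\ge c\|y\|_1-C$ on $\{q>0\}$. Since $q\le t(1+\|y\|_1)$,
$$\int(\sqrt f-\sqrt g)^2\le c_0^2\int q^2f\le Cc_0^2f(0)\,t^2|K_t|\le\frac1{4n}$$
for small $c_0$. Le Cam's two-point lemma gives the lower bound.

**The upper bound at $g$.** On $K_t$ we have $p\le2$, so $0\le c_0q\le t$. Mark the quantities belonging to $g$ with primes. Then $K_t\subset2K_t'$ and $g(0)\ge f(0)/e$.

If $t'=t'_n(0)$ exceeds $t$, then $t<1$ and
$$1\ge ng(0)\,t'^2|K'_{t'}|\ge c(t'/t)^2.$$
So $t'\le Ct$ in all cases. By (2), $e_n'(0,\theta)\le Ct\|\theta\|_{K'_t}\le Ce_n(0,\theta)$. Apply part (a) to $f$ and to $g$. ∎

## 5. Integrating the pointwise bound

We now show that $K_t(y)$ cannot be small or thin for many points $y$. Let $c_d=1/(4\sqrt d)$, and let $Y_x$ be uniformly distributed on $x+c_dK(x)$. Fix $\theta\ne0$ and write
$$\rho(x)=\|\theta\|_{K(x)},\qquad m(x)=nV(x).$$

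**Lemma 10.** For $x\in\Omega$ and $t\in(0,1]$,
$$\mathbb E\big[e_n(Y_x,\theta)^2;\ t_n(Y_x)\le t\big]\le Ct\rho(x)^2,\qquad\mathbb P\big(t_n(Y_x)>t\big)\le\frac C{m(x)^2\,t^{d+4}}.$$

*Proof.* Take coordinates with $x=0$ and $B\subset K(0)\subset\sqrt dB$. Then $|\theta|\le\sqrt d\rho(0)$, and $nf\asymp m(0)$ on $B$. The variable $Y_x$ has a density bounded by $C$ and supported in $B/4$.

The convex function $u=\phi(0)-\phi$ satisfies $|u|\le1$ on $B$, so its subgradients on $B/2$ lie in $4B$. Put $u^*(\xi)=\max_{z\in B/2}\{\langle\xi,z\rangle-u(z)\}$. Then
$$u(y)=\max_{\xi\in4B}\{\langle\xi,y\rangle-u^*(\xi)\}\qquad(y\in B/2).\tag6$$
Replace this maximum by a smooth approximation:
$$F(y)=t\log\int_{4B}e^{(\langle\xi,y\rangle-u^*(\xi))/t}\,d\xi+\frac{|y|^2}2 .$$
Its Hessian is $H(y)=t^{-1}\operatorname{Cov}(\mu_y)+I$, where $\mu_y$ is the probability measure on $4B$ with density proportional to the integrand.

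The map $\nabla F$ is injective, and $|\nabla F|\le5$ on $B/4$. A change of variables, and integration along lines parallel to $\theta$, give respectively
$$\int_{B/4}\det H\le C,\qquad\int_{B/4}\theta^\top H\theta\le C|\theta|^2 .\tag7$$

We claim that, for $y\in B/4$,
$$\{v:v^\top H(y)v\le ct\}\subset K_t(y).\tag8$$
The convex function $\Delta(\xi)=u(y)+u^*(\xi)-\langle\xi,y\rangle$ is nonnegative on $4B$ and vanishes at some $\xi_0$. Put $S=\{\xi\in4B:\Delta\le t\}$. Since $\{\Delta\le jt\}\subset\xi_0+j(S-\xi_0)$ for $j\ge1$, we have $\int_{4B}e^{-\Delta/t}\le C|S|$. So $\mu_y$ dominates a constant multiple of the uniform law on $S$.

Let $\omega$ be the oscillation of $\langle v,\cdot\rangle$ on $S$. Shrink $S$ by the factor $1/4$ towards a maximiser of this linear form, and separately towards a minimiser. Each copy has $\mu_y$-mass at least $c$, and the values of the form on the two copies differ by at least $\omega/2$. Hence $v^\top\operatorname{Cov}(\mu_y)v\ge c\omega^2$.

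If $v^\top H(y)v\le ct$ with $c$ small, we conclude that $\omega\le t$ and $|v|\le1/4$. The second bound gives $v\in K(y)$, since $u$ is 4-Lipschitz on $B/2$. The first bound and convexity give $|\langle v,\xi-\xi_0\rangle|\le\max\{t,\Delta(\xi)\}$ on $4B$. By (6),
$$u(y\pm v)-u(y)\mp\langle v,\xi_0\rangle=\max_{\xi\in4B}\{\pm\langle v,\xi-\xi_0\rangle-\Delta(\xi)\}\le t .$$
Averaging over the two signs proves (8).

If $t_n(y)\le t$, then (2) and (8) give
$$e_n(y,\theta)^2\le t^2\|\theta\|_{K_t(y)}^2\le Ct\,\theta^\top H(y)\theta.$$
If $t_n(y)>t$, then $nf(y)t^2|K_t(y)|\le1$, and (8) gives $\det H(y)\ge c\,m(0)^2t^{d+4}$. Both assertions now follow from (7), the second by Markov's inequality. ∎

To pass from local averages to the whole space, we use, for measurable $G\ge0$,
$$\int Gf\le C\int\mathbb E\,G(Y_x)\,f(x)\,dx .\tag9$$
To prove (9), fix $y$. By Lemma 4, each $x\in y+\frac{c_d}3K(y)$ satisfies $y\in x+c_dK(x)$, $|K(x)|\le3^d|K(y)|$ and $f(x)\ge f(y)/e$. Now apply Fubini's theorem.

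The next lemma replaces $\rho$ by the score.

**Lemma 11.** If $f\in\mathcal F$ is continuous and $\alpha\in[0,1]$, then
$$\int\rho^2(1+m)^{-\alpha}f\le C\int\psi_\theta^2(1+m)^{-\alpha}f .$$

*Proof.* Let $w=(1+m)^{-\alpha}f$ on $\Omega$. Fix $x\in\Omega$ and put $h=1/\rho(x)$. By continuity of $f$, the function $\phi$ equals $\phi(x)-1$ at one of the points $x\pm h\theta$. Hence $\int_{-h}^h|\psi_\theta(x+s\theta)|\,ds\ge1$.

By Lemma 4, $w\ge c\,w(x)$ on this segment. Therefore
$$\rho(x)\sqrt{w(x)}\le\frac C{2h}\int_{-h}^h(|\psi_\theta|\sqrt w)(x+s\theta)\,ds .$$
Extend $|\psi_\theta|\sqrt w$ by zero outside $\Omega$. Apply the Hardy–Littlewood maximal inequality in $L^2$ on each line parallel to $\theta$. ∎

**Proof of Theorem 2.** By (2) and Lemma 4, $e_n(Y_x,\theta)\le\rho(Y_x)\le3\rho(x)$. Use Lemma 10 with $t=\min\{1,m(x)^{-2/(d+5)}\}$, noting that the event $\{t_n>1\}$ is empty. This gives
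$$\mathbb E\,e_n(Y_x,\theta)^2\le C\rho(x)^2(1+m(x))^{-2/(d+5)}.$$
Combine this with Theorem 3(a), (9), Lemma 11 and $D\le CV$. ∎

## 6. Upper bounds in Theorem 1

Replacing $f$ by $\lambda^df(\lambda\,\cdot)$ multiplies the risk and the Fisher information by $\lambda^2$. It multiplies the Hölder constant by $\lambda^\beta$ and the tail constant by $\lambda$. So we may assume $L=1$.

### The tail classes

For any Borel set $E$, the tail condition gives
$$\int_E|\psi|^2f\le\int_0^{P(E)}s^{\gamma-1}ds=P(E)^\gamma/\gamma.$$
Put $\alpha=2/(d+5)$ and $\kappa=2\gamma/(d+1)$. By Lemma 6,
$$\int_{\{nD\le2^j\}}|\psi|^2f\le C\min\{\bar r,(2^j/n)^\kappa\}=C\bar r\min\{1,(2^j/N)^\kappa\}.$$
Summing Theorem 2 over an orthonormal basis bounds the risk by
$$C\bar r\sum_{j\ge0}2^{-j\alpha}\min\{1,(2^j/N)^\kappa\}.$$
This is at most $C\bar r(1+N)^{-(\alpha\wedge\kappa)}$, with an extra factor $\log(2+N)$ when $\alpha=\kappa$.

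### The Hölder classes

Fix a unit vector $\theta$. The Hölder condition gives
$$\phi(y)-\tfrac12\big(\phi(y+h\theta)+\phi(y-h\theta)\big)\le h^\beta,$$
so $\|\theta\|_{K_t(y)}\le\max\{\rho(y),t^{-1/\beta}\}$. Writing $\rho=\rho(x)$ and $m=m(x)$, we get
$$e_n(Y_x,\theta)^2\le9(1+\rho^2)\,t_n(Y_x)^{2-2/\beta}.$$
Since $2/a=d+3+2/\beta$, integrating the tail bound in Lemma 10 gives
$$\mathbb E\,e_n(Y_x,\theta)^2\le Ct\big(\rho^2+1_{\{t<1\}}(1+\rho^2)\,m^{-2}t^{-2/a}\big).$$
Choose $t=\min\{1,(m(\rho\wedge1))^{-a}\}$. By Theorem 3(a) and (9),
$$\mathbb E\int\langle\hat\psi-\psi,\theta\rangle^2f\le C\int\rho^2\min\{1,(m(\rho\wedge1))^{-a}\}\,f.\tag{10}$$

We need moments of $\rho$. Restrict $u=-\phi$ to a line parallel to $\theta$. Then $u'$ is nondecreasing and $|u'(s)-u'(s')|\le1+|s-s'|$. If $\{u'>3\}$ is nonempty, its infimum $s_0$ is finite, and $3<u'(s)\le4+s-s_0$ for $s>s_0$. Hence, for $2\le p\le d+4$,
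$$\int_{s_0}^\infty|u'|^pe^{-u}\le Ce^{-u(s_0)}\le C\int_{s_0}^\infty e^{-u}.$$
The set $\{u'<-3\}$ is treated in the same way. Integrating over all such lines,
$$\int|\psi_\theta|^pf\le C\int\min\{1,\psi_\theta^2\}f\le C\bar r.$$

Lemma 11 with $\alpha=0$ now gives $\int\rho^2f\le C\bar r$. The Hölder condition also gives $\rho\le1+|\psi_\theta|$. So $\rho^{d+4}\le C(\rho^2+|\psi_\theta|^{d+4})$, and $\int\rho^{d+4}f\le C\bar r$.

Put $Z=N/m=\bar r^{(d+1)/2}/V$. By Lemma 6, $P(Z>z)\le C\bar rz^{-2/(d+1)}$ for all $z>0$. Hence
$$\int\min\{Z^2,Z^{2/(d+2)}\}f\le C\bar r.$$
Since $a\le2/(d+4)$, we have
$$\rho^2(\rho\wedge1)^{-a}Z^a\le\rho^2+\rho^{d+4}+\min\{Z^2,Z^{2/(d+2)}\}.$$
This is immediate when exactly one of $\rho$ and $Z$ exceeds 1, and follows from Young's inequality otherwise.

So (10) is at most $C\bar r\min\{1,N^{-a}\}$. Sum over an orthonormal basis. ∎

## 7. Lower bounds in Theorem 1

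One construction gives all the lower bounds. The score changes rapidly across thin spherical shells, and each shell is perturbed on many thin patches.

**Proposition 12.** Let $\beta\in[1,2]$, $\Lambda\ge1$ and $r_0>0$. There is a finite set $\mathcal G$, contained in $\mathcal H(\beta,(r_0\Lambda)^{\beta/2},r_0)$ and in $\mathcal J(\gamma,(r_0\Lambda^\gamma)^{1/2},r_0)$ for every $\gamma\in(0,1]$, such that
$$\mathcal M_n(\mathcal G)\ge c\,r_0\,(1+n\Lambda^{-(d+1)/2})^{-a}.$$

*Proof.* **The base density.** Let $h\in(0,1]$ and $J=\lfloor h^{1-\beta}\rfloor$. For $1\le j\le J$, put $s_j=1+(j-1)h^{\beta-1}$ and $I_j=(s_j,s_j+h)$. These intervals are disjoint and lie in $[1,2]$. Define a convex $C^1$ function $\Phi$, vanishing on $(-\infty,0]$, by
$$\Phi''=1_{(0,1)}+h^{\beta-2}\sum_j1_{I_j}.$$
Then $0\le\Phi'\le2$, and $\Phi'\ge1$ on $[1,\infty)$.

Moreover, $\Phi'$ is $(\beta-1)$-Hölder with constant 4. To check this, integrate the second term of $\Phi''$ over an interval of length $l$. The result is at most $h^{\beta-2}l$ if $l\le h$, at most $l+2h^{\beta-1}$ if $h<l\le1$, and always at most 1.

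Put $s(x)=\Lambda(|x|-1)$ and $u_\circ(x)=\Phi(s(x))$. This function is convex. Its gradient is $\Lambda\Phi'(s(x))$ times the projection of $x$ onto $B$. So the gradient is $(\beta-1)$-Hölder with constant $C\Lambda^\beta$.

**The perturbations.** Put $\tau=(h^\beta/\Lambda)^{1/2}$, which lies in $[h/\Lambda,1]$. On each sphere $\{s(x)=s_j\}$, choose a maximal $6\tau$-separated set $\{x_{ji}\}_i$. It has at least $c\tau^{1-d}$ points.

Fix a smooth function $\varphi\not\equiv0$ supported in $(0,1)$, and a smooth function $\chi$ supported in $3B$ and equal to 1 on $2B$. Define
$$p_{ji}(x)=c_0h^\beta\,\varphi\Big(\frac{s(x)-s_j}h\Big)\,\chi\Big(\frac{x-x_{ji}}\tau\Big),\qquad u_\zeta=u_\circ+\sum_{j,i}\zeta_{ji}p_{ji},\quad\zeta_{ji}\in\{0,1\}.$$
The supports of the $p_{ji}$ have disjoint interiors and volume at most $C\upsilon$, where $\upsilon=\tau^{d-1}h/\Lambda$.

We have $\chi=1$ at the points of the $j$th shell whose radial projection onto $\{s=s_j\}$ is within $\tau$ of $x_{ji}$. Integrating over these points gives
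$$\int|\nabla p_{ji}|^2\ge c\,c_0^2\Lambda^2h^{2\beta-2}\upsilon.\tag{11}$$

**Convexity.** Suppose $s(x)\in I_j$, so that $1\le|x|\le3$. For $v\in\mathbb R^d$ put $v_r=\langle v,x/|x|\rangle$ and $q(v)=\Lambda^2h^{\beta-2}v_r^2+\Lambda|v|^2$. Then
$$\partial_v^2u_\circ=\Lambda^2h^{\beta-2}v_r^2+\Lambda\Phi'(s)\frac{|v|^2-v_r^2}{|x|}\ge\frac{q(v)}3,$$
$$|\partial_v^2p_{ji}|\le Cc_0h^\beta\Big(\frac{\Lambda^2v_r^2}{h^2}+\frac{\Lambda|v|^2}h+\frac{|v|^2}{\tau^2}\Big)\le Cc_0\,q(v).$$
Fix $c_0$ small. Then each $u_\zeta$ is $C^{1,1}$ with almost everywhere nonnegative Hessian, so it is convex.

**Class membership.** The sum of the perturbations has gradient bounded by $C\Lambda h^{\beta-1}$ and Hessian bounded by $C\Lambda^2h^{\beta-2}$. Interpolating these bounds shows that $\nabla u_\zeta$ has Hölder constant $C\Lambda^\beta$.

Let $f_\zeta\propto e^{-u_\zeta}$. Its normalising constant is $\asymp1$, and $f_\zeta\asymp1$ on $\{s\le2\}$. Its score is bounded by $C\Lambda$ and vanishes on $B$, while $B^c$ has probability at most $C/\Lambda$. So for some $C_1=C_1(d)$,
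$$f_\zeta\in\mathcal H\big(\beta,(C_1\Lambda)^\beta,C_1^2\Lambda\big)\cap\mathcal J\big(\gamma,C_1\Lambda^{(1+\gamma)/2},C_1^2\Lambda\big).$$

**Testing.** If $\zeta$ and $\zeta'$ differ in one coordinate, then
$$\int(\sqrt{f_\zeta}-\sqrt{f_{\zeta'}})^2\le Ch^{2\beta}\upsilon=Ch^{\beta/a}\Lambda^{-(d+1)/2}.$$
Choose $h^\beta=c(1+n\Lambda^{-(d+1)/2})^{-a}$, so that this is at most $1/(4n)$. By Assouad's lemma and (11), the minimax risk over the $f_\zeta$ is at least
$$c\,J\tau^{1-d}\cdot\Lambda^2h^{2\beta-2}\upsilon\ge c\Lambda h^\beta .$$
Finally, rescale with $\lambda^2=r_0/(C_1^2\Lambda)$. ∎

For Theorem 1(a), take $r_0=\bar r$ and $\Lambda=L^{2/\beta}/\bar r$.

For Theorem 1(b), take $\beta=1$, so that $a=2/(d+5)$. The choice $r_0=\bar r$ and $\Lambda=(L^2/\bar r)^{1/\gamma}$ gives the lower bound $c\bar r(1+N)^{-2/(d+5)}$. If $N\ge1$, we may also choose
$$\Lambda=n^{2/(d+1)},\qquad r_0=L^2\Lambda^{-\gamma}=\bar rN^{-2\gamma/(d+1)}\le\bar r.$$
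This gives the lower bound $c\bar rN^{-2\gamma/(d+1)}$. The larger of the two bounds proves the claim. ∎
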